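\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\def\C{\mathbb{C}}
\def\H{\mathbb{H}}
\def\Sp{\mathbf{Sp}}
\def\End{\mathrm{End}}
\def\Iso{\mathrm{Iso}}
\def\Sym{\mathrm{Sym}}
\def\O{\mathcal{O}}
\def\I{\mathcal{I}}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}
\def\proof{\noindent\textbf{Proof:}\quad}
\def\proofof#1{\noindent\textbf{Proof of #1:}\quad}
\def\qed{\ensuremath{\quad\Box}\par\medskip}

\begin{document}
\title{An elementary proof of the bound for the Hilbert polynomial
       of a quaternionic K\"ahler manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
 We give a short proof of the theorem of Semmelmann and Weingart that the
 Hilbert polynomial of a quaternionic K\"ahler manifold of positive scalar
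 curvature is dominated by that of $\H P^n$. After Kodaira vanishing, the
 proof consists of Taylor's formula for a polynomial in one variable and
 the fact that the antipodal map of the twistor space is antiholomorphic.
\end{abstract}

\section{Introduction}
 Let $(M^{4n},g)$ be a compact connected quaternionic K\"ahler manifold
 of positive scalar curvature. Thus its holonomy lies in
 $\Sp(1)\cdot\Sp(n)$; for $n=1$ one requires, as usual, that $g$ be
 self--dual and Einstein. The twistor space $Z$ of $M$ is a complex
 contact manifold of dimension $2n+1$, fibred over $M$ in Riemann spheres.
 Its contact line bundle $L$ defines the Hilbert polynomial
 $P(r):=\chi(Z,\O(L^r))$, first studied by S.~Salamon \cite{sala}.
 The purpose of this article is to simplify the proof of the following
 result of U.~Semmelmann and G.~Weingart \cite{sw}:

 \begin{Theorem}\label{main}
  For every compact connected quaternionic K\"ahler manifold $(M^{4n},g)$
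  of positive scalar curvature and every integer $r\geq 0$:
  $$
   0\;\leq\;P(r)\;\leq\;P_{\H P^n}(r)\;=\;\binom{2n+1+2r}{2n+1}\,.
  $$
 \end{Theorem}

 The proof in \cite{sw} writes $P(r)$ as the index of a twisted Dirac
 operator, passes to a twistor equation by Weitzenb\"ock formulas, and
 computes all prolongations of this equation. The shortest alternative
 we know of comes from an estimate of M.~Verbitsky \cite[Section 4.1]{verb},
 in the spirit of R.~Hartshorne \cite{hart}. Filtering sections by the
 powers of the ideal sheaf of a twistor fibre $C$ with normal bundle $N$
 gives $h^0(Z,L^r)\leq\sum_k h^0(C,\Sym^kN^*\otimes L^r)$. The theorem is
 not stated in \cite{verb}, but it follows from Kodaira vanishing once one
 determines the splitting $N\cong\O(1)^{\oplus 2n}$ and evaluates the sum.
 Recent preprints \cite{oai,hlw} announce the much deeper result that $M$
 is always symmetric. We use none of these results.

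 Our argument dispenses with the normal bundle, the filtration and the sum.
 The binomial coefficient counts the $2r$--jets at a point of $Z$, and we
 show directly that a holomorphic section $s$ of $L^r$ is determined by
 one such jet. On each fibre $s$ is a polynomial of degree at most $2r$.
 Hence its value at the antipode of a point is a linear combination of
 its holomorphic derivatives of order at most $2r$ at the point itself.
 Since the antipode depends antiholomorphically on the point,
 differentiating this one identity in the antiholomorphic directions
 recovers the whole Taylor series of $s$ at the antipode, without
 involving any further derivatives of $s$ at the point.

 Two ingredients are classical. Bounding a space of sections by counting
 jets is the method of Poincar\'e and Siegel \cite{siegel}. Campana,
 Nadel and Koll\'ar--Miyaoka--Mori combined it with families of rational
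 curves through a point (see \cite[Chapter V]{kollar}), and deforming a
 twistor fibre in this manner would also yield our Proposition~\ref{jets}.
 Lemma~\ref{ideal}\,(b) is a form of the polarization principle, which
 treats $w$ and $\bar w$ as independent variables. What we have not found
 in the literature is the use of the antipodal map in place of the normal
 bundle and of deformation theory.

 Section~\ref{polynomial} recalls the twistor construction. In
 Section~\ref{estimate} we state the result on jets and deduce
 Theorem~\ref{main}. The result on jets is proved in
 Section~\ref{antipodal}.

\section{The Hilbert Polynomial}\label{polynomial}
 The quaternionic structure of $M$ is a parallel subbundle
 $Q\subset\End\,TM$ of rank three, and $Z\subset Q$ is the bundle of
 $2$--spheres formed by the $J$ with $J^2=-1$. The Levi--Civita connection
 splits the tangent space at $J\in Z$ into a horizontal part, a copy of
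 $T_xM$, and a vertical part tangent to the sphere. The almost complex
 structure of $Z$ acts by $J$ on the first and by the rotation through a
 right angle on the second. The only fact about quaternionic geometry
 needed for Theorem~\ref{main} is the basic theorem of Salamon and
 B\'erard-Bergery (\cite{sala}, see also \cite[Theorem 2.1]{lebrun}):
 \begin{itemize}
  \item[(i)] $Z$ is a compact connected complex manifold of dimension
   $2n+1$, and the fibres are complex submanifolds. The antipodal map
   $\sigma:Z\to Z$, $J\mapsto -J$, is antiholomorphic.
  \item[(ii)] The horizontal distribution is the kernel of a holomorphic
   contact form $\eta:T^{1,0}Z\to L$. In particular $L^{n+1}\cong K^*$,
   where $K$ is the canonical bundle, and on each fibre $C$ the form $\eta$
   restricts to a holomorphic isomorphism $T^{1,0}C\cong L|_C$.
  \item[(iii)] $Z$ has a K\"ahler--Einstein metric of positive scalar
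   curvature. In particular $K^*$, and hence $L$, is positive.
 \end{itemize}
 The statement about $\sigma$ can be read off from the definition: $\sigma$
 preserves the splitting, changes the sign of $J$, and reverses the
 orientation of each sphere.

 Kodaira's Vanishing Theorem states that $H^q(Z,\O(K\otimes F))=0$ for
 $q>0$ whenever $F$ is a positive line bundle on a compact K\"ahler
 manifold $Z$. Taking $F=L^{n+1+r}$ we obtain:
 \begin{equation}\label{kodaira}
  P(r)\;=\;\dim H^0(Z,\O(L^r))\qquad\mbox{for all }r\geq 0\,.
 \end{equation}
 For $M=\H P^n$ one has $Z=\C P^{2n+1}$ and $L=\O(2)$. Therefore
 $P_{\H P^n}(r)$ is the number $\binom{2n+1+2r}{2n+1}$ of monomials of
 degree $2r$ in $2n+2$ variables.

\section{Jets of Holomorphic Sections}\label{estimate}
 By the $k$--jet of a holomorphic section at $z\in Z$ we mean its Taylor
 polynomial of order $k$, taken in a holomorphic chart centred at $z$ and
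 a local holomorphic frame.

 \begin{Proposition}\label{jets}
  Let $z$ be any point of $Z$ and let $r\geq 0$. A holomorphic section of
  $L^r$ whose $2r$--jet at $z$ vanishes is identically zero.
 \end{Proposition}

 \proofof{Theorem~\ref{main}}
 By Proposition~\ref{jets}, taking the $2r$--jet at $z$ embeds
 $H^0(Z,\O(L^r))$ linearly into the space of polynomials of degree at most
 $2r$ in $2n+1$ variables. This space has dimension
 $\binom{2n+1+2r}{2n+1}$, so both inequalities follow
 from~(\ref{kodaira}).
 \qed

 As in \cite{sw}, one can now put $r=1$ and use Salamon's formula
 $P(1)=\dim\Iso(M,g)$ \cite{sala}, or let $r\to\infty$ and compare the
 leading coefficients given by Riemann--Roch:

 \begin{Corollary}
  $\dim\Iso(M,g)\leq(n+1)(2n+3)$ and $c_1(L)^{2n+1}\leq 2^{2n+1}$.
 \end{Corollary}

\section{Taylor's Formula and the Antipodal Map}\label{antipodal}
 Fix holomorphic coordinates $w_1,\ldots,w_{2n+1}$ centred at $z$. In the
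 ring of germs at $z$ of \emph{smooth} complex valued functions, let $\I$
 be the ideal generated by $w_1,\ldots,w_{2n+1}$. We stress that the
 conjugates $\bar w_i$ are not among the generators.

 \begin{Lemma}\label{ideal}
  {\rm(a)} Every smooth complex vector field maps $\I^{k+1}$ into $\I^k$.\\
  {\rm(b)} An antiholomorphic germ $h\in\I$ is zero.
 \end{Lemma}

 \proof
 Part (a) is the Leibniz rule. For (b), note that
 $\partial/\partial\bar w_j$ annihilates the generators of $\I$ and
 therefore maps $\I$ into itself. So all derivatives of $h$ with respect to
 the $\bar w_j$ lie in $\I$ and vanish at $z$. Up to factorials, their
 values at $z$ are the coefficients of the power series of $h$.
 \qed

 \proofof{Proposition~\ref{jets}}
 An orthonormal frame of $Q$ and stereographic projection identify the part
 of $Z$ over a small open set $U\subset M$ smoothly with
 $U\times(\C\cup\{\infty\})$. The second coordinate $\zeta$ can be taken
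 holomorphic on each fibre, with $\zeta(z)=1$, and the antipodal map is
 $\sigma(x,\zeta)=(x,-1/\bar\zeta)$. By (ii), $e:=\eta(\partial_\zeta)$ is
 a smooth frame of $L$ over $U\times\C$, a set containing both $z$ and
 $\sigma(z)$.

 Let $s$ be a holomorphic section of $L^r$ and write $s=p\,e^r$ with a
 smooth function $p$ on $U\times\C$. On each fibre, $e$ is holomorphic and
 extends with a double zero at $\zeta=\infty$, because this is true of
 $\partial_\zeta$. Hence $p(x,\zeta)$ is a polynomial in $\zeta$ of degree
 at most $2r$. Taylor's formula for this polynomial, expanded at $\zeta$
 and evaluated at $-1/\bar\zeta$, gives the following identity near $z$:
 \begin{equation}\label{taylor}
  p\circ\sigma\;=\;\sum_{k=0}^{2r}\frac1{k!}\,
  \Bigl(-\frac1{\bar\zeta}-\zeta\Bigr)^{k}\;\partial_\zeta^{\,k}p\,.
 \end{equation}

 Now suppose that the $2r$--jet of $s$ at $z$ vanishes. The holomorphic
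 function representing $s$ near $z$ then lies in $\I^{2r+1}$, and so does
 its smooth multiple $p$. By Lemma~\ref{ideal}\,(a) every term on the right
 of (\ref{taylor}) lies in $\I$. Thus $p\circ\sigma\in\I$.

 Let $f$ be the holomorphic function representing $s$ in a holomorphic
 frame near $\sigma(z)$. Since $f$ is a smooth multiple of $p$ there, we
 get $f\circ\sigma\in\I$. But $f\circ\sigma$ is antiholomorphic by (i), so
 it is zero by Lemma~\ref{ideal}\,(b). Thus $s$ vanishes near $\sigma(z)$,
 and by the identity theorem it vanishes on the connected manifold $Z$.
 \qed

\end{document}
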